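\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\diamd}{\overrightarrow{\mathrm{diam}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Polynomial bounds for orbital diameters]{Polynomial bounds for the diameters of orbital graphs of affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

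\begin{abstract}
The orbital diameter of a finite affine primitive permutation group is determined up to a polynomial. Let $H\le\GL(V)$ be a nontrivial point stabilizer, let $|V|^{1/L}$ be the size of its smallest nonzero orbit on $V$, and let $r$ be the least rank of a $\Z H$-lattice which maps onto $V$. It is proved that the directed and the undirected orbital diameter both lie between $\frac13\max\{L,|V|^{1/r}\}$ and $(2L)^C|V|^{1/r}$, where $C$ is an absolute constant. This improves bounds of Mar\'oti and Skresanov, which are exponential in $\dim V$ and in $\log|V|/\log|H|$.
\end{abstract}

\maketitle

\section{Introduction}

Each orbit of a permutation group on ordered pairs of distinct points is the arc set of a directed graph, called a (non-diagonal) \emph{orbital graph}. Higman~\cite{Higman} showed that a finite transitive group is primitive precisely when all these graphs are connected. The largest of their diameters is the \emph{orbital diameter} of the group. Families of primitive groups in which it stays bounded were studied by Liebeck, Macpherson and Tent~\cite{LMT}.

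This paper deals with the affine case. Throughout, $V$ is a vector space of dimension $d$ over the prime field $\F_p$, and $H$ is a nontrivial irreducible subgroup of $\GL(V)$. The orbital graphs of the primitive group $HV$ are the Cayley graphs of $V$ with respect to the nonzero orbits of $H$. We write $\diamd(V,H)$ and $\diam(V,H)$ for the directed and the undirected orbital diameter.

Mar\'oti and Skresanov~\cite[Theorem~1.1]{MS} proved that $\diam(V,H)<2^{22d^3}$ if $H$ has a composition factor of Lie type in characteristic $p$. If there is no such factor and $|H|\ge J(d)^2$, where $J(d)$ is the constant of the Larsen--Pink theorem, they proved that
\begin{equation}\label{eqMS}
\diamd(V,H)<2^{18d^2}\cdot|V|^{\frac{d\log 64}{\log|H|}}.
\end{equation}
Skresanov~\cite{Sk} later replaced the first bound by $\diamd(V,H)\le 9d^3$, valid whenever $p$ divides $|H|$. Bounds for almost quasisimple $H$ were given by Rekv\'enyi~\cite{Re}.

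As pointed out in~\cite{Sk}, the difficulty in improving~\eqref{eqMS} is that it contains the Waring problem in finite fields. This is the case $V=\F_q$, $H\le\F_q^\times$, where the method of Glibichuk and Konyagin~\cite{GK} gives the exponential bound $O(4^{\log q/\log|H|})$; see Cochrane and Cipra~\cite{CC}. For $q=p$ and $|H|\ge\log p$, Konyagin~\cite{Kon} obtained a bound polynomial in $\log p$. For $q=p$ and fixed $|H|$, the diameter has order $p^{1/\varphi(|H|)}$; see~\cite{CCP}.

We show that the orbital diameter is governed by two parameters. Let $s\ge2$ be the size of the smallest nonzero orbit of $H$ on $V$, and put
$$L=\frac{\log|V|}{\log s}>1.$$
A \emph{$\Z H$-lattice} is a $\Z H$-module which is free of finite rank over $\Z$. Let $r$ be the least rank of a $\Z H$-lattice having $V$ as a quotient.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every affine primitive permutation group $HV$ with $H\ne1$ satisfies
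$$\tfrac13\max\{L,\,|V|^{1/r}\}\le\diam(V,H)\le\diamd(V,H)\le(2L)^C\cdot|V|^{1/r}.$$
Moreover, if $\log|V|\ge(2L)^C$, then $\diamd(V,H)\le(2L)^C$.
\end{theorem}

Thus the upper bound is at most a fixed polynomial in the lower bound. The dimension does not occur, and nothing is assumed about the order or the composition factors of $H$. To compare with~\eqref{eqMS}, note that every nonzero orbit contains a basis, so $|H|\le s^d$ and $L\le d\log|V|/\log|H|$. The first part of the next result makes the comparison explicit.

\begin{corollary}\label{cor}
The following hold for an absolute constant $C$.
\begin{enumerate}
\item If $H$ has no composition factor of Lie type in characteristic $p$ and $|H|\ge J(d)^2$, then
$$\diamd(V,H)\le\Big(d+\frac{2\log|V|}{\log|H|}\Big)^C\cdot|V|^{2|H|^{-1/(4d)}}.$$
\item For every $H\neq1$ we have $\diamd(V,H)\le(2\diam(V,H))^C$.
\end{enumerate}
\end{corollary}

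The exponent of $|V|$ in (1) is less than $3d/\log|H|$, so it is always smaller than the one in~\eqref{eqMS}. If $|H|\ge(\log|V|)^{4d}$, then the last factor is at most $e^2$.

Most of the work goes into the following theorem. It is a polynomial version of~\cite[Theorem~1.3]{MS}, where the bound is exponential in $\log|V|/\log|A|$ and in the square of the number of irreducible summands.

\begin{theorem}\label{abelian}
There is an absolute constant $C$ with the following property. Let $A$ be a nontrivial abelian $p'$-subgroup of $H$, let $k$ be the number of homogeneous components of the $\F_pA$-module $V$, and put $L_A=k+\log|V|/\log|A|$. Then
$$\diamd(V,H)\le L_A^C\cdot|V|^{1/r}.$$
Moreover, if $\log|V|\ge L_A^C$, then $\diamd(V,H)\le L_A^C$.
\end{theorem}

The proof takes place in the ring generated by $A$ and has two steps. First we show that, up to a common unit factor, all integers up to $2^m$ are sums of only $m^{O(1)}$ elements of $\pm A$. This uses integer polynomials of prescribed size on the unit circle, which we construct by the geometry of numbers in the tradition of Fekete; compare Smith~\cite{Smith}. Once such large coefficients are available, an entropy argument finishes the proof. It borrows the comparison of a minimizer with its sums and fibres from Gowers, Green, Manners and Tao~\cite{GGMT}, and the removal of correlations by conditioning from Raghavendra and Tan~\cite{RT}. It also uses the sum-product arguments of~\cite{BKT,GK}. The way we obtain an almost invariant random variable is modelled on results about almost invariant subspaces~\cite{Wag,KP}.

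Theorem~\ref{abelian} and Corollary~\ref{cor}~(1) do not depend on the classification of finite simple groups. The classification is used to deduce Theorem~\ref{main}. We have not computed $C$, and the value given by the proof is large.

The paper is organized as follows. Section~\ref{secPrelim} collects tools. Section~\ref{secElem} gives the lower bounds, and an upper bound polynomial in $\log|V|$. The polynomials are constructed in Section~\ref{secPoly}. Theorem~\ref{abelian}, Theorem~\ref{main} and Corollary~\ref{cor} are proved in Sections~\ref{secAbelian}, \ref{secMain} and~\ref{secCor}. Section~\ref{secExamples} discusses sharpness.

\section{Preliminaries}\label{secPrelim}

Logarithms are natural unless a base is shown, and all implied constants are absolute. We use $x^{O(1)}$ only for $x\ge2$, so that it absorbs constant factors. For a subset $X$ of an abelian group, $n\cdot X$ is the set of sums of $n$ elements of $X$. Thus $\diamd(V,H)\le n$ means that $n\cdot(\Delta\cup\{0\})=V$ for every nonzero orbit $\Delta$. For $\diam(V,H)$ one replaces $\Delta$ by $\Delta\cup-\Delta$.

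\begin{lemma}\label{fourier}
Let a group act on a finite abelian group $W$ so that every nontrivial character of $W$ has an orbit of size at least $\sigma>1$. If $X\subseteq W$ is invariant and $|X|\ge\sigma^{-1/4}|W|$, then $3\cdot X=W$.
\end{lemma}
\begin{proof}
Put $\alpha=|X|/|W|$. The squared absolute values of the normalized Fourier coefficients of $X$ have sum $\alpha$ and are constant on orbits. Hence each nontrivial coefficient has absolute value at most $(\alpha/\sigma)^{1/2}$. Every element therefore has at least $|W|^2(\alpha^3-\alpha(\alpha/\sigma)^{1/2})>0$ representations.
\end{proof}

\begin{lemma}\label{subspaces}
For any subspaces $U,W$ of $V$ there is $h\in H$ such that
$$\codim(U+W^h)\le(1-\dim W/d)\codim U.$$
\end{lemma}
\begin{proof}
Fix $W$, and put $f(U)=|H|^{-1}\sum_h\dim(U\cap W^h)-\dim U\dim W/d$. This function is $H$-invariant, and $f(U+U')+f(U\cap U')\ge f(U)+f(U')$. So the sum of all subspaces maximizing $f$ is a submodule which maximizes $f$. Since $f(0)=f(V)=0$, we get $f\le0$. Now take $h$ with $\dim(U\cap W^h)\le\dim U\dim W/d$.
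\end{proof}

We quote two results from number theory.

\begin{proposition}[{Banaszczyk~\cite[Theorems~2.1 and~2.2]{Ban}}]\label{transference}
Let $\Gamma$ be a lattice of full rank in an $n$-dimensional Euclidean space. Suppose that all nonzero vectors of the dual lattice have length at least $\delta$. Then $\Gamma$ contains $n$ linearly independent vectors of length at most $n/\delta$, and every point of the space is within distance $n/(2\delta)$ of $\Gamma$.
\end{proposition}

\begin{proposition}[{Blanksby and Montgomery~\cite{BM}}]\label{height}
There is an absolute constant $c>0$ such that every nonzero algebraic number of degree at most $m$ is either a root of unity or has absolute logarithmic height at least $cm^{-3}$.
\end{proposition}

We write $\HH$ for Shannon entropy and $\II$ for mutual information. Independent random variables $X,Y,Z$ in a finite abelian group satisfy $\HH(X+Y)-\HH(X)=\II(Y;X+Y)\ge0$. They also satisfy the inequality of Kaimanovich and Vershik~\cite{KV},
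\begin{equation}\label{eqKV}
\HH(X+Y+Z)-\HH(X+Z)\le\HH(X+Y)-\HH(X).
\end{equation}
By induction, independent $X,Y_1,\dots,Y_n$ satisfy
\begin{equation}\label{eqKV2}
\HH\Big(X+\sum_iY_i\Big)-\HH(X)\le\sum_i\big(\HH(X+Y_i)-\HH(X)\big).
\end{equation}

\section{Diameter estimates from lattices}\label{secElem}

The first of our lower bounds is the counting bound of~\cite[Proposition~3.1]{MS}.

\begin{proposition}\label{lower}
We have $\diam(V,H)\ge\frac13\max\{L,|V|^{1/r}\}$.
\end{proposition}
\begin{proof}
Let $n=\diam(V,H)$. The smallest orbit gives $|V|\le(2s+1)^n\le s^{3n}$.

Take a $\Z H$-lattice of rank $r$ mapping onto $V$, with an $H$-invariant Euclidean norm. Scale the norm so that the shortest vectors outside the kernel have length $1$. Using the orbit of such a vector, we see that each element of $V$ has a preimage of length at most $n$. Preimages of distinct elements are at distance at least $1$. Comparing volumes of balls gives $|V|\le(2n+1)^r\le(3n)^r$.
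\end{proof}

For the upper bound we lift a small character to the real numbers, a device used for prime fields by Konyagin~\cite{Kon}.

\begin{proposition}\label{upper}
We have $\diamd(V,H)\le4(\log_2|V|)^{7/2}\cdot|V|^{1/r}$.
\end{proposition}
\begin{proof}
Put $b=\log_2|V|$ and $\widehat V=\Hom(V,\R/\Z)$. Fix a nonzero orbit $\Delta$, and let
$$\eta=\min_{0\ne\xi\in\widehat V}\ \max_{x\in\Delta}\|\xi(x)\|>0,$$
where $\|\cdot\|$ is the distance to the nearest integer. We claim that $1/\eta\le4b|V|^{1/r}$.

We may assume that $\eta<1/2$. Let $\xi$ attain the minimum. For $h\in H$ let $f_h\colon\Delta\to[-\eta,\eta]$ be the unique lift of $x\mapsto\xi(x^h)$. These functions are permuted by $H$ and generate a $\Z H$-lattice $\Lambda\subseteq p^{-1}\Z^\Delta$. Reduction modulo $1$ maps $\Lambda$ onto the irreducible module $\widehat V$. If $\Lambda_0$ is the kernel, then $\Hom(\Lambda_0,\Z)/\Hom(\Lambda,\Z)\cong V$. So $\Lambda$ has rank at least $r$.

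Put $k=\min\{r,\lfloor b\rfloor+1\}$ and choose $k$ linearly independent functions $f_h$. Their combinations with integer coefficients in $[0,1/(k\eta))$ are distinct modulo $1$. Thus $(k\eta)^{-k}\le|V|$, that is, $1/\eta\le k|V|^{1/k}$. The claim follows.

Now let $B$ be a maximal subset of $\Delta$ with distinct subset sums, and let $m=|B|\le b$. Every element of $\Delta$ is a combination of $B$ with coefficients $0,\pm1$. Let $\Gamma$ be the kernel of the surjection $\Z^B\to V$. A nonzero vector $y$ of the dual lattice defines a character of $V$. If this character is trivial, then $y$ is integral, and otherwise $\sum_{x\in B}|y_x|\ge\eta$. In both cases $y$ has length at least $\eta/\sqrt m$.

By Proposition~\ref{transference}, every coset of $\Gamma$ has a point within distance $\rho=m^{3/2}/(2\eta)$ of $(\rho,\dots,\rho)$. The coordinates of this point lie in $[0,2\rho]$. Hence every vector of $V$ is a sum of at most $2m\rho\le b^{5/2}/\eta$ elements of $\Delta$.
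\end{proof}

\section{Auxiliary polynomials}\label{secPoly}

We regard Laurent polynomials in $z$ as functions of $x\in\R/\Z$ through $z=e^{2\pi ix}$, and inequalities between them are meant pointwise. The notation $f(1)$ refers to $z=1$. The \emph{size} of $f$ is the least $n$ such that $f=\sum_{|i|\le n}c_iz^i$ with $\sum|c_i|\le n$. If the exponents and the values of $f$ are bounded by $m^{O(1)}$, then so is its size.

For a function $\psi$ on $\R/\Z$, let $\langle\psi\rangle_q$ be its average over the reduced fractions with denominator $q$. By M\"obius inversion, the proportion of these fractions in an arc of length $\ell$ is
\begin{equation}\label{eqDisc}
\ell+O(2^{\omega(q)}/\varphi(q))=\ell+O(q^{-1/2}),
\end{equation}
where $\omega(q)$ is the number of primes dividing $q$. In particular, $\langle\psi\rangle_q=\int\psi+O(Jq^{-1/2})$ if $\psi$ is $J$-Lipschitz.

\begin{lemma}\label{weights}
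Let $J\ge2$, and let $\psi\colon\R/\Z\to[-J,J]$ be even and $J$-Lipschitz.
\begin{enumerate}
\item If $\int\psi\ge-\log J$, then there is a nonzero $f\in\Z[z]$ of degree $J^{O(1)}$ with $|f|\le J^{O(1)}e^\psi$.
\item If $\langle\psi\rangle_q\ge-\log J$ for all $q\ge1$, then one can also require $f(1)\ne0$. In this case, for every $c\in\R$ there is $f\in\Z[z]$ of degree $J^{O(1)}$ with $|f-c|\le J^{O(1)}e^\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Letting $q\to\infty$, we see that the hypothesis of (2) implies that of (1).

Approximate $\psi$ within $1/2$ by a Fej\'er mean of order $J^{O(1)}$, and substitute this mean into the Taylor polynomial of degree $\lceil10J\rceil$ of the exponential function. After multiplying by $4J$ and a power of $z$, we obtain $F\in\R[z]$ of degree $D\le J^{O(1)}$ with
$$Je^\psi\le|F|\le16Je^\psi.$$
Replacing each factor $z-\alpha$ with $|\alpha|>1$ by $1-\bar\alpha z$, we may assume that all roots of $F$ lie in the unit disc. By Jensen's formula, the leading coefficient then has absolute value $\exp\int\log|F|\ge1$.

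Define a Euclidean norm on $\R[z]$ by $\|f\|^2=\int|f/F|^2$. Multiplication by $z$ is an isometry, $\|F\|=1$ and $\|1\|\le e^J$. Let $\widetilde F$ be obtained from $-\psi$ in the same way as $F$ from $\psi$. The Cauchy--Schwarz inequality, applied to the coefficients of $f\widetilde F$, gives
\begin{equation}\label{eqSup}
|f|\le(nJ)^{O(1)}\|f\|e^\psi\qquad\text{if }\deg f<n.
\end{equation}

Put $m=\lceil J(D+1)\rceil$. The polynomials $1,z,\dots,z^{D-1},F,zF,\dots,z^{m-D-1}F$ form a triangular basis of $\R[z]_{<m}$, and its determinant with respect to the monomials has absolute value at least $1$. By Hadamard's inequality, $\Z[z]_{<m}$ has covolume at most $e^{JD}\le e^m$. Minkowski's theorem gives a nonzero $g\in\Z[z]_{<m}$ with $\|g\|\le e\sqrt m$, and we may assume that $g(0)\ne0$. By~\eqref{eqSup}, this proves (1).

For (2), let $n>D+2m$ be an integer of the order of a sufficiently large fixed power of $J$. We claim that all nonzero vectors of the lattice dual to $\Z[z]_{<n}$ have length greater than $1/(3m)$. Suppose, on the contrary, that $\xi$ is a nonzero linear form on $\R[z]_{<n}$ which is integral on $\Z[z]_{<n}$ and satisfies $|\xi(f)|\le\|f\|/(3m)$.

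The integers $\xi(z^ig)$ have absolute value less than $1$, so they vanish. Hence $\xi$ extends to a form on $\R[z]$ which is zero on all multiples of $g$ and rational on $\Q[z]$. Let $(g_0)$ be the largest ideal of $\Q[z]$ on which $\xi$ vanishes, with $g_0$ monic of degree $k$. Then $g_0$ divides $g$ and $1\le k<m$. For $f\in\R[z]$ put
$$G_f=\big(\xi(z^{i+j}f)\big)_{0\le i,j<k}.$$
By the choice of $g_0$, the integer matrix $G_1$ is nonsingular. The matrix $G_1^{-1}G_f$ represents multiplication by $f$ on $\R[z]/(g_0)$.

Let $\alpha$ be a root of $g_0$, and put $\nu=n-2m$. The entries of $G_1$ and $G_{z^\nu}$ are integers of absolute value at most $e^J$. So $\det(XG_1-G_{z^\nu})$ is a nonzero integer polynomial in $X$ which vanishes at $\alpha^\nu$ and has Mahler measure at most $(2me^J)^m$. The height of $\alpha$ is therefore at most $m\log(2me^J)/\nu$. As $\alpha\neq0$ and $n$ is large, $\alpha$ is a root of unity by Proposition~\ref{height}.

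Thus $g_0$ is a product of cyclotomic polynomials. The hypothesis of (2) now gives
$$|\det G_F|=|\det G_1|\prod_{\alpha}|F(\alpha)|\ge1,$$
where $\alpha$ runs over the roots of $g_0$ with multiplicity. But all entries of $G_F$ have absolute value at most $1/(3m)$. This contradiction proves the claim.

By Proposition~\ref{transference} and~\eqref{eqSup}, the space $\R[z]_{<n}$ has a basis of integer polynomials bounded by $J^{O(1)}e^\psi$. One of them does not vanish at $1$. For the last assertion, expand the constant $c$ in this basis and round the coordinates.
\end{proof}

Put $\pi_i=\prod_{a=1}^i(1-z^a)$, with $\pi_0=1$. The next lemma will allow us to divide by differences of group elements.

\begin{lemma}\label{chain}
For every integer $m\ge2$ there are $f_0,\dots,f_m,g_0,\dots,g_m\in\Z[z]$, none of which vanishes at $1$, such that the polynomials
$$P_{ij}=f_ig_j\pi_i/\pi_j\qquad(0\le j\le i\le m)$$
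have size $m^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\theta=\log\max\{|1-z|,m^{-2}\}$ and $\chi_i(x)=\sum_{a=1}^i\theta(ax)$, so that $|\pi_i/\pi_j|\le e^{\chi_i-\chi_j}$. Write $\theta=\log|1-z|+u$. The function $u\ge0$ is even, does not increase on $(0,1/2]$, and has integral $O(m^{-2})$. Hence $\int\chi_i=O(1)$. Also $|\chi_i|\le m^2$, and $\chi_i$ is $m^{O(1)}$-Lipschitz. So there is an integer $M$ with $m^2\le M\le m^{O(1)}$ such that $\langle\chi_i\rangle_q=O(1)$ for all $i\le m$ and $q>M$.

We claim that
\begin{equation}\label{eqChi}
\langle\chi_i-\chi_j\rangle_q\le\log q+O(1)\qquad(j\le i\le m,\ q\le M).
\end{equation}
The term $\theta(ax)$ contributes $\langle\theta\rangle_k$, where $k=q/\gcd(a,q)$. We have $\langle\theta\rangle_1=-2\log m$. For $k>1$, the $k$-th cyclotomic polynomial takes the value $e^{\Lambda(k)}$ at $1$, where $\Lambda$ is the von Mangoldt function. Since $\sum_{b=1}^{k-1}u(b/k)\le k\int u$ and $k/\varphi(k)=O(\log k)$, we get
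$$\langle\theta\rangle_k=\Lambda(k)/\varphi(k)+O(m^{-2}\log M).$$
The error terms add up to $O(1)$. In a complete residue system for $a$ modulo $q$, each divisor $k$ of $q$ occurs $\varphi(k)$ times, so the main terms add up to $\log q-2\log m$. Such a system fits into the range $j<a\le i$ only if $q\le m$, and then its contribution is negative. The remaining incomplete system contributes at most $\log q$. This proves~\eqref{eqChi}.

For $q\le M$ let $\tau_q=\max\{0,1-M^7\delta_q\}$, where $\delta_q$ is the distance to the set of reduced fractions with denominator $q$. These functions have disjoint supports. Put
$$\beta_i=\sum_{q\le M}\langle\chi_i\rangle_q\,\tau_q,\qquad\psi_i=\beta_i-\chi_i.$$
If $q\le M$, then $\langle\psi_i\rangle_q=0$. If $M<q\le M^6$, then $\beta_i$ vanishes at all reduced fractions with denominator $q$. If $q>M^6$, then $\langle\beta_i\rangle_q=O(1)$ by~\eqref{eqDisc}, because $|\beta_i|\le M$ and $\beta_i$ is supported on at most $M^2$ arcs of length $2M^{-7}$. Hence $\langle\psi_i\rangle_q=O(1)$ for every $q$.

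Apply Lemma~\ref{weights}~(2) to $\psi_i$ and to $-\psi_i$, with $J=m^{O(1)}$. We obtain $f_i$ and $g_i$ of degree $m^{O(1)}$, not vanishing at $1$, with $|f_i|\le m^{O(1)}e^{\psi_i}$ and $|g_i|\le m^{O(1)}e^{-\psi_i}$. Then $|P_{ij}|\le m^{O(1)}e^{\beta_i-\beta_j}\le m^{O(1)}$ by~\eqref{eqChi}.
\end{proof}

The second construction splits a large integer into pieces concentrated on short arcs.

\begin{lemma}\label{arcs}
For every integer $m\ge2$ there are a positive integer $\kappa\le m^{O(1)}$ and integer polynomials $Q\ne0$ and $Q_{ki}$ $(1\le k\le\kappa$, $0\le i\le m)$ of size $m^{O(1)}$ with the following property. For any $j_1,\dots,j_\kappa\in\{0,\dots,m\}$ and any integer $\lambda$ with $|\lambda|\le2^m$, there are $\rho_1,\dots,\rho_\kappa\in\Z[z,z^{-1}]$ such that
$$\lambda Q-\sum_k\rho_kQ_{kj_k}\qquad\text{and}\qquad\rho_kQ_{ki}\quad(1\le k\le\kappa,\ i>j_k)$$
have size $m^{O(1)}$.
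\end{lemma}
\begin{proof}
Let $T=cm^2$, where $c$ is a large absolute constant, and put $w=T^{-6}$. Let $\mathcal F$ be the set of fractions in $\R/\Z$ with denominator at most $T^2$, and let $B_0$ be its open $w$-neighbourhood. Partition the complement of $B_0$ into $\kappa=O(1/w)$ measurable sets $B_k=-B_k$, each lying within distance $w/4$ of a pair $\{\pm x_k\}$ with $x_k\notin B_0$.

For $k\ge1$, let $\psi_k$ equal $-T$ within distance $w/2$ of $\{\pm x_k\}$, vanish at distance at least $w$, and be linear in the distance in between. Then $\langle\psi_k\rangle_q=0$ for $q\le T^2$, and $\langle\psi_k\rangle_q=O(1)$ for $q>T^2$ by~\eqref{eqDisc}. Lemma~\ref{weights}~(2) gives polynomials $Q_{ki}$ of size $T^{O(1)}$ with $|Q_{ki}-2^{-im}|\le T^{O(1)}e^{\psi_k}$. Fix $c\ge2$ so that the right-hand side is at most $2^{-m^2-m}$ within distance $w/2$ of $\{\pm x_k\}$.

Similarly, let $\psi_0$ equal $-m$ within distance $2w$ of $\mathcal F$ and vanish at distance at least $3w$. Then $\int\psi_0\ge-6mwT^4\ge-1$. Lemma~\ref{weights}~(1) gives $Q\ne0$ of size $m^{O(1)}$ with $|Q|\le m^{O(1)}e^{\psi_0}$.

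For a suitable $n\le m^{O(1)}$, the probability density proportional to $\cos^{2n}(\pi x)$ has mass at most $2^{-m^2-m}$ outside $[-w/4,w/4]$. For $0\le k\le\kappa$, let $G_k$ be its convolution with the indicator function of $B_k$. The $G_k$ are nonnegative Laurent polynomials with real coefficients and sum $1$, and $G_k\le2^{-m^2-m}$ at distance more than $w/4$ from $B_k$.

Take $\rho_k=2^{j_km}\lambda QG_k$ for the moment. At every point, one of $G_k$ and $|Q_{ki}-2^{-im}|$ is at most $2^{-m^2-m}$. Hence
$$\big|\rho_kQ_{ki}-2^{(j_k-i)m}\lambda QG_k\big|\le m^{O(1)}.$$
This bounds $\rho_kQ_{ki}$ for $i>j_k$. It also shows that $\lambda Q-\sum_k\rho_kQ_{kj_k}$ differs from $\lambda QG_0$ by at most $m^{O(1)}$. Finally $|\lambda QG_0|\le m^{O(1)}$, since $|Q|\le m^{O(1)}e^{-m}$ within distance $2w$ of $\mathcal F$ and $G_0\le2^{-m}$ elsewhere. Rounding the coefficients of each $\rho_k$ to integers preserves all these bounds.
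\end{proof}

\section{Proof of Theorem~\ref{abelian}}\label{secAbelian}

Up to and including Proposition~\ref{ring} we work in the following setting. The ring $R$ is a direct product of finite fields of characteristic $p$, and $A$ is a subgroup of $R^\times$ which contains $-1$ and generates $R$ additively. The projection of $A$ to each of the fields has order at least $\sigma$, and $K\ge2$ is an integer with
$$|R|\le\sigma^K\qquad\text{and}\qquad\log\sigma\ge K^{C_0}.$$
Here $C_0$ is a sufficiently large absolute constant, on which the implied constants will not depend.

There are at most $K$ fields. So if $f\in\Z[z]$ is nonzero modulo $p$, then
\begin{equation}\label{eqUnits}
|\{a\in A\mid f(a)\notin R^\times\}|\le|A|\cdot K\deg f/\sigma.
\end{equation}
Put $\Omega_m=\{\lambda a\mid a\in A,\ \lambda\in\Z,\ |\lambda|\le2^m\}$.

\begin{lemma}\label{multiples}
If $m\ge2K$ and $\sigma$ exceeds a suitable fixed power of $m$, then there is a unit $u\in R$ with $u\Omega_m\subseteq m^{O(1)}\cdot(A\cup\{0\})$.
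\end{lemma}
\begin{proof}
Call an element \emph{short} if it lies in $m^{O(1)}\cdot(A\cup\{0\})$. A product of two short elements is short, and so is a sum of $m^{O(1)}$ of them. We use these rules a bounded number of times.

Take $\kappa$, $Q$ and $Q_{ki}$ from Lemma~\ref{arcs}. Apply Lemma~\ref{chain} with $m'=2K\kappa$ in place of $m$. If $p$ is at most the size of $Q$ or of some $P_{jj}$, then $p\le m^{O(1)}$ and $u=1$ works. Otherwise the integers $P_{jj}(1)$ are units of $R$, and by~\eqref{eqUnits} there is $t\in A$ such that $Q(t)$ is a unit.

Let $Y\subseteq A$ be maximal such that $\pi_{m'}(y'/y)$ is a unit for all distinct $y,y'\in Y$. The condition is symmetric in $y$ and $y'$, and it implies that $y-y'$ is a unit. By maximality and~\eqref{eqUnits}, we have $|Y|\ge\sigma/(Km'^2)\ge\sqrt\sigma$.

Since $|Y|^{m+1}>|R|$, the pigeonhole principle gives, for each $k$, elements $x_{ki}\in Y-Y$, not all zero, such that
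\begin{equation}\label{eqRel}
\sum_{i=0}^mQ_{ki}(t)x_{ki}=0.
\end{equation}
Let $j_k$ be the least index with $x_{kj_k}\ne0$. Write $x_{kj_k}=y_k(1-t_k)$, where $y_k,t_k\in A$ and $\pi_{m'}(t_k)$ is a unit.

Since $|Y|^{m'+1}>|R|^\kappa$, there are also $x_0,\dots,x_{m'}\in Y-Y$, not all zero, such that $\sum_i(f_i\pi_i)(t_k)x_i=0$ for all $k$ simultaneously. Let $j$ be the least index with $x_j\ne0$. Multiplying by $g_j(t_k)\pi_j(t_k)^{-1}$, we get
$$\sum_{i\ge j}P_{ij}(t_k)x_i=0.$$
The polynomials $(P_{ij}-P_{ij}(1))/(1-z)$ have size $m^{O(1)}$, and $P_{ij}(1)=0$ for $i>j$. So the short unit $v=P_{jj}(1)x_j$ is the product of $1-t_k$ and a short element. In other words, $v=x_{kj_k}w_k$ with $w_k$ short, for every $k$.

Now let $|\lambda|\le2^m$, and take $\rho_k$ from Lemma~\ref{arcs}. Multiplying~\eqref{eqRel} by $\rho_k(t)w_k$ and summing over $k$, we obtain
$$\lambda Q(t)v=\Big(\lambda Q-\sum_k\rho_kQ_{kj_k}\Big)(t)\,v-\sum_k\sum_{i>j_k}(\rho_kQ_{ki})(t)\,x_{ki}w_k.$$
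The right-hand side is short, so $u=Q(t)v$ works.
\end{proof}

It remains to cover an ideal by sums from $\Omega_m$. Entropies are now taken to base $\sigma$, so that an $R$-valued random variable has entropy at most $K$. We first construct a variable which behaves like the uniform distribution on a coset of an additive subgroup.

\begin{lemma}\label{approx}
Let $T\ge1$ be an integer, $\epsilon=K/T$ and $n=4KT(T+1)^2$. There are jointly distributed random variables $Z,Z',W$, with $Z,Z'\in n\cdot\Omega_T$, such that:
\begin{enumerate}
\item $\HH(U+Z\mid W)=\HH(U+Z'\mid W)=\HH(aU+Z\mid W)$ for every $a\in A$ and every $R$-valued $U$ independent of $(Z,Z',W)$;
\item $\II(Z;Z'\mid W)\le\epsilon$ and $\II(Z;Z+Z'\mid W)\le2\epsilon$;
\item $\HH(Z\mid W)\ge1/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be uniform on $A^n$. For $0\le j\le T$, let $\mu_j$ be the distribution of a sum of $2^j$ independent uniform elements of $\{0,1\}^n\subseteq\Z^n$. A \emph{sample of type $j$} is a pair $(b,\sum_ib_iX_i)$, where $b$ has distribution $\mu_j$ and is independent of $X$ and of all other vectors drawn. Let $W_k$ consist of $k$ samples of each type. For a further sample $(b,Z)$ of type $j$, put $h_j(k)=\HH(Z\mid b,W_k)$.

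These numbers lie in $[0,K]$ and do not increase with $k$. Considering $\sum_jh_j(k)$, we find $k<T(T+1)$ with $h_j(k)-h_j(k+1)\le\epsilon$ for all $j$. For this $k$, there is $j<T$ with $h_{j+1}(k)-h_j(k)\le\epsilon$. Take two further samples $(b,Z)$ and $(b',Z')$ of type $j$, and let $W=(W_k,b,b')$.

Part (1) follows by exchanging $b$ with $b'$, and by replacing $X$ with $a^{-1}X$, which has the same distribution. Next, $\II(Z;Z'\mid W)\le h_j(k)-h_j(k+1)\le\epsilon$. Since $b+b'$ has distribution $\mu_{j+1}$, we also have
$$\II(Z;Z+Z'\mid W)=h_j(k)+h_{j+1}(k)-\HH(Z,Z'\mid W)\le h_{j+1}(k)-h_j(k)+\epsilon.$$
This proves (2).

For (3), let $W^*$ consist of $W_k$ and $8n$ further samples of type $j$. By the chain rule,
$$\II(X;W^*)\le k(T+1)K+8nh_j(k)\le n/4+8nh_j(k).$$
The coordinates of a $\mu_j$-distributed vector are independent, and each takes any residue modulo $p$ with probability at most $1/2$. So the vector lies in a given proper subspace of $\F_p^n$ with probability at most $1/2$. The expected number of such vectors needed to span $\F_p^n$ is therefore at most $2n$, and $8n$ of them span with probability at least $3/4$. In that event $W^*$ determines $X$. Hence $\II(X;W^*)\ge\frac34\HH(X)\ge\frac34n$, and $h_j(k)\ge1/16$.
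\end{proof}

\begin{lemma}\label{invariant}
For $0<\eta<1$ there are an integer $m$ with $2K\le m\le(K/\eta)^{O(1)}$ and independent random variables $U\in R$ and $B\in m\cdot\Omega_m$ such that
$$\HH(U)\ge1/32,\qquad\HH(B+U)\le\HH(B)+\eta,$$
and, for an independent copy $U'$ of $U$,
\begin{equation}\label{eqInv}
\HH(U+aU')\le\HH(U)+\eta\qquad\text{for all }a\in A.
\end{equation}
\end{lemma}
\begin{proof}
Put $T'=\lceil2K/\eta\rceil$, and apply Lemma~\ref{approx} with $T=\lceil384K^2T'/\eta\rceil$. All variables introduced below are independent of $(Z,Z',W)$. For an $R$-valued variable $U$ and $\lambda>0$, define
$$D(U)=\HH(U+Z\mid W)-\HH(U)\ge0,\qquad\Phi_\lambda(U)=D(U)+\lambda\HH(U).$$
The function $\Phi_\lambda$ is $A$-invariant, and it attains a minimum by compactness.

Let $U_1,U_2$ be independent and $S=U_1+U_2$. By Lemma~\ref{approx}~(2),
\begin{align*}
\HH(U_1+Z\mid W)&+\HH(U_2+Z'\mid W)\ge\HH(U_1+Z,\,U_2+Z'\mid W)\\
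&=\HH(S+Z+Z'\mid W)+\HH(U_1+Z\mid S+Z+Z',W)\\
&\ge\HH(S+Z\mid Z',W)+\HH(U_1+Z\mid S,Z+Z',W)\\
&\ge\HH(S+Z\mid W)+\HH(U_1+Z\mid S,W)-3\epsilon.
\end{align*}
Since $\HH(U_1)+\HH(U_2)=\HH(S)+\HH(U_1\mid S)$, it follows that
$$\Phi_\lambda(S)+\sum_y\mathbb P(S=y)\,\Phi_\lambda(U_1\mid S=y)\le\Phi_\lambda(U_1)+\Phi_\lambda(U_2)+3\epsilon.$$
In particular,
\begin{equation}\label{eqMin}
\Phi_\lambda(U_1+U_2)\le\Phi_\lambda(U_2)+3\epsilon\qquad\text{if $U_1$ minimizes $\Phi_\lambda$.}
\end{equation}

For $0\le i\le T'$ put $\lambda_i=(1+i/T')/(64K)$, and let $U^{(i)}$ minimize $\Phi_{\lambda_i}$. Choose $i\ge1$ with $\HH(U^{(i-1)})-\HH(U^{(i)})\le K/T'$, and set $U=U^{(i)}$ and $\lambda=\lambda_i$. For $S=U+aU'$, inequality~\eqref{eqMin} and minimality give
$$\Phi_{\lambda_i}(S)\le\Phi_{\lambda_i}(U^{(i-1)})+3\epsilon,\qquad\Phi_{\lambda_{i-1}}(S)\ge\Phi_{\lambda_{i-1}}(U^{(i-1)}).$$
Subtracting, we get $\HH(S)\le\HH(U^{(i-1)})+192KT'\epsilon\le\HH(U)+\eta$, which is~\eqref{eqInv}.

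Comparison with the uniform distribution on $R$ gives
$$1/16-\HH(U)\le D(U)\le\Phi_\lambda(U)\le\lambda K\le1/32,$$
so $\HH(U)\ge1/32$.

To construct $B$, start with $B=0$. As long as $D(B)>\epsilon$, we can increase $\HH(B)$ by more than $\epsilon$ by adding an independent copy of $Z$ conditioned on a suitable value of $W$. After at most $T$ steps we have $D(B)\le\epsilon$, and $B\in m\cdot\Omega_m$ for $m=Tn$. Now~\eqref{eqMin} gives $\lambda(\HH(B+U)-\HH(B))\le D(B)+3\epsilon\le4\epsilon$. Hence $\HH(B+U)-\HH(B)\le256K\epsilon\le\eta$.
\end{proof}

Next we extend~\eqref{eqInv} from $A$ to all of $R$. The greedy sequence in the proof comes from the sum-product method of~\cite{BKT,GK}. Treating all its terms jointly keeps the loss polynomial.

\begin{lemma}\label{dilates}
If $U$ satisfies~\eqref{eqInv}, then $\HH(U+xU')\le\HH(U)+27K^2\eta$ for all $x\in R$.
\end{lemma}
\begin{proof}
Let $U,U_0,U_1,\dots$ be independent and identically distributed. If $c=a-a'$ with $a,a'\in A$, then
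\begin{equation}\label{eqDiff}
\begin{split}
\HH(U_0+cU)&\le\HH(U_0-U_1+cU)\\
&\le\HH(U_0-U_1)+\II(U;\,U_0+aU,\,U_1+a'U)\le\HH(U)+3\eta.
\end{split}
\end{equation}

By~\eqref{eqUnits}, there is $Y\subseteq A$ with $|Y|\ge\sigma/K\ge\sqrt\sigma$ such that differences of distinct elements of $Y$ are units. Given $\xi_1,\dots,\xi_j\in R$, let
$$E_j=\Big\{(y-y')^{-1}\sum_{i=1}^j\xi_i(y_i-y_i')\ \Big|\ y,y',y_i,y_i'\in Y,\ y\ne y'\Big\},$$
so that $E_0=\{0\}$. If $E_j\ne R$, then we can choose $\xi_{j+1}\in(E_j+A)\setminus E_j$, because $A$ generates $R$ additively. By induction, the sums $\sum_{i=1}^j\xi_iy_i$ with $y_i\in Y$ are all distinct. So the process ends with $E_k=R$ for some $k\le2K$. Put $\xi_0=1$ and $\xi_{k+1}=x$. For every $1\le j\le k+1$ we then have a relation
$$c_0\xi_0+\dots+c_j\xi_j=0\qquad\text{with }c_i\in A-A\text{ and }c_j\in R^\times.$$

Let $S_i=U_i+\xi_iU$. The relation gives $\sum_{i\le j}c_iS_i=\sum_{i\le j}c_iU_i$. By~\eqref{eqKV2} and~\eqref{eqDiff},
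$$\HH(S_j\mid S_0,\dots,S_{j-1})\le\HH\Big(\sum_{i\le j}c_iU_i\Big)\le\HH(U)+3(j+1)\eta.$$
Also $\HH(S_0)\le\HH(U)+\eta$. Therefore
\begin{align*}
\HH(S_{k+1})-\HH(U)&=\II(U;S_{k+1})\le\II(U;S_0,\dots,S_{k+1})\\
&=\HH(S_0,\dots,S_{k+1})-(k+2)\HH(U)\le3(k+2)^2\eta.
\end{align*}
Since $k+2\le3K$, the lemma follows.
\end{proof}

\begin{proposition}\label{ring}
We have $R=K^{O(1)}\cdot(A\cup\{0\})$.
\end{proposition}
\begin{proof}
Put $\nu=256K^3$ and $\eta=(256K^2\nu)^{-1}$, and take $m,U,B$ from Lemma~\ref{invariant}. For some minimal ideal $F$ of $R$, the projection $U_F$ of $U$ has entropy at least $1/(32K)$. Put $\ell=\log_\sigma|F|\le K$, and for $y\in F$ let
$$\iota(y)=\min\{-\log_\sigma\mathbb P(U_F=y),\ \ell\}.$$
Since $-t\log t\le1$ for $0<t\le1$, we have $\E\,\iota(U_F)\ge\HH(U_F)-1/\log\sigma\ge1/(64K)$.

Let $Y=\sum_{i=1}^\nu x_iU_i$, where the $U_i$ are copies of $U_F$, the $x_i$ are uniform on $F$, and all are independent. The random linear form with coefficients $x_i$ takes equal values on two given distinct vectors with probability $1/|F|$. Let $P$ be the probability mass function of $(U_1,\dots,U_\nu)$. Jensen's inequality gives
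\begin{align*}
\HH(Y\mid x_1,\dots,x_\nu)&\ge-\E\log_\sigma\big(P(U_1,\dots,U_\nu)+1/|F|\big)\\
&\ge\E\min\Big\{\sum_i\iota(U_i),\ \ell\Big\}-\log_\sigma2\\
&\ge\ell-\ell\,\E\prod_i(1-\iota(U_i)/\ell)-\log_\sigma2\\
&\ge\ell-Ke^{-4K}-\log_\sigma2\ \ge\ \ell-1/8.
\end{align*}
Fix values of the $x_i$ for which $\HH(Y)\ge\ell-1/8$, and take $Y$ independent of $U$ and $B$. Note that $xU_F=xU$ for $x\in F$. By~\eqref{eqKV}, \eqref{eqKV2} and Lemma~\ref{dilates},
$$\HH(B+Y)\le\HH(B+U)+\HH(U+Y)-\HH(U)\le\HH(B)+\eta+27K^2\nu\eta\le\HH(B)+1/8.$$

Let $\bar B$ be the image of $B$ in $R/F$. As $Y\in F$, we have $\HH(B+Y)\ge\HH(\bar B)+\HH(Y)$. Hence $\HH(B\mid\bar B)\ge\ell-1/4$, and $m\cdot\Omega_m$ meets some coset of $F$ in at least $\sigma^{-1/4}|F|$ elements. Since $\Omega_m=-\Omega_m$, the $A$-invariant set $F\cap(2m\cdot\Omega_m)$ is at least as large. The group $A$ acts on the field $F$ by multiplication, so its orbits on nontrivial characters of $F$ have size at least $\sigma$. Lemma~\ref{fourier} now gives $F\subseteq6m\cdot\Omega_m$.

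Here $m\le K^{O(1)}$, so Lemma~\ref{multiples} applies if $C_0$ is large. It gives $F=uF\subseteq K^{O(1)}\cdot(A\cup\{0\})$. If $F\ne R$, then $R/F$ satisfies our hypotheses with the same $K$ and $\sigma$. Repeating the argument at most $K$ times proves the proposition.
\end{proof}

We now prove Theorem~\ref{abelian}, and return to its notation. By Proposition~\ref{upper}, it suffices to show that $\diamd(V,H)\le L_A^{O(1)}$ when $\log|V|$ exceeds a suitable fixed power of $L_A$. Put
$$\sigma=|A|^{1/(2k)},\qquad K=\lceil2k\log|V|/\log|A|\rceil.$$
Then $2\le K\le L_A^2$ and $|V|\le\sigma^K$. We may therefore assume that $\log\sigma\ge K^{C_0}$.

Start with $A_1=A$. As long as $A_1$ induces a nontrivial group of order less than $\sigma$ on one of the $k$ components, replace $A_1$ by its kernel on that component. This happens at most $k$ times, so in the end $|A_1|\ge|A|^{1/2}>1$. Let $V_1\ne0$ be the sum of the components on which $A_1$ is nontrivial. Each component is a vector space over a field through which $A$ acts by scalars. So all nonzero orbits of $A_1$ on $V_1$ have size at least $\sigma$.

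Let $R$ be the subring of $\End(V_1)$ generated by $A_1$. It is a product of fields, one for each isomorphism type of irreducible $A_1$-submodule of $V_1$. Hence $|R|\le|V|$, and $A_1$ projects onto a group of order at least $\sigma$ in each field. Proposition~\ref{ring} thus applies to the image of $A_1\langle-1\rangle$ in $R$. Note also that every nontrivial character of $V$ has an $H$-conjugate which is nontrivial on an irreducible $A_1$-submodule of $V_1$. Its $H$-orbit therefore has size at least $\sigma$.

Let $\Delta$ be a nonzero orbit of $H$, and put $\Delta_0=\Delta\cup\{0\}$. Since $\Delta$ spans $V$, there are $v\in\Delta$ and $a\in A_1$ with $w=v-v^a\ne0$, and then $w\in V_1$. By Proposition~\ref{ring}, the subspace $W=wR$ lies in $K^{O(1)}\cdot(\Delta_0-\Delta_0)$. It has at least $\sigma$ elements, so $\dim W\ge d/K$. By Lemma~\ref{subspaces}, some sum of $\lceil K\log(12K)\rceil$ conjugates of $W$ has codimension at most $d/(12K)$. Consequently, there is $h\le K^{O(1)}$ such that $X=h\cdot\Delta_0$ satisfies
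$$|X-X|\ge\sigma^{-1/12}|V|.$$

Since $|V|\le\sigma^K$, there is $1\le j\le12K$ such that $X'=j\cdot X$ satisfies $|X+X'|\le\sigma^{1/12}|X'|$. Ruzsa's triangle inequality~\cite[Lemma~2.6]{TV} gives $|X'||X-X|\le|X+X'|^2$, so $|X'|\ge\sigma^{-1/4}|V|$. By Lemma~\ref{fourier}, we conclude that $V=3\cdot X'=3jh\cdot\Delta_0$. This proves Theorem~\ref{abelian}.

\section{Proof of Theorem~\ref{main}}\label{secMain}

We need the following consequences of the classification of finite simple groups.

\begin{proposition}\label{quasisimple}
Let $q$ be a power of $p$. Let $S$ be a quasisimple group of sufficiently large order, with a faithful absolutely irreducible $\F_qS$-module $M$ of dimension at most $n$. Then $|\Out(S/Z(S))|=O(\log|S|)$, and one of the following holds.
\begin{enumerate}
\item $S/Z(S)$ is of Lie type in characteristic other than $p$, and $\log|S|=O(\log^2n)$.
\item $S/Z(S)\cong\mathrm{Alt}(l)$ with $l\le n+2$. If $n<l^{5/4}$, then $S$ has a nonzero orbit on $M$ of size at most $l^2$.
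\item $S/Z(S)$ is of Lie type over a field $\F_{q_0}$ of characteristic $p$, with untwisted rank $l$. If $\F_{q_0}\cap\F_q=\F_{q_1}$ and $q_0=q_1^f$, then $(l+1)^f\le n$. If $l$ is sufficiently large and $n<l^{5/2}$, then $S$ has a nonzero orbit on $M$ of size $q_0^{O(l)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Orders, Schur multipliers and outer automorphism groups are listed in~\cite[\S5.1]{KL}. Part (1) follows from the Landazuri--Seitz bounds~\cite[Theorem~5.3.9]{KL}.

In (2), the bound on $l$ is~\cite[Proposition~5.3.7]{KL}. If $n<l^{5/4}$, then $M$ is the fully deleted permutation module, by~\cite{James} and the bound for the double cover in~\cite[\S5.3]{KL}. We take the orbit of the difference of two standard basis vectors.

In (3), by~\cite[Proposition~5.4.6 and Remark~5.4.7]{KL}, the module $M\otimes\overline{\F}_p$ is a tensor product of at least $f$ nontrivial modules, each of dimension at least $l+1$. By Steinberg's theorem~\cite[\S5.4]{KL}, it comes from an irreducible module of the corresponding simply connected algebraic group. Suppose that $l$ is large and $n<l^{5/2}$. Then the Weyl orbit of the highest weight has fewer than $\binom l3$ elements. This weight is therefore supported on the first two nodes of the Dynkin diagram, together with the last two in type $A_l$. The other nodes define a classical subgroup of $S$ of the same type and of rank at least $l-4$, whose index is $q_0^{O(l)}$. It fixes a highest weight vector, and hence a nonzero vector of $M$.
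\end{proof}

\begin{lemma}\label{cyclic}
Put $N=\log|V|$ and $K=2L$. If $N$ exceeds a suitable fixed power of $K$, then $H$ has a nontrivial cyclic $p'$-subgroup $A$ with $L_A\le K^{O(1)}$.
\end{lemma}
\begin{proof}
The implied constants will not depend on the power in the hypothesis. So any quantity of the form $K^{O(1)}\log^2N$ is negligible compared with $N$.

Choose a decomposition $V=W_1\oplus\dots\oplus W_t$ into nonzero subspaces permuted by $H$, with $t$ maximal. The stabilizer of $W=W_1$ induces a primitive irreducible group $G$ on $W$. Let $s_W$ be the size of its smallest nonzero orbit. Since $s\le ts_W$, $\log s=2N/K$ and $t\le2N$, we have
\begin{equation}\label{eqSW}
N/K\le\log s_W\le\log|W|=N/t.
\end{equation}
In particular, $t\le K$.

Let $F\cong\F_q$ be maximal among the subfields of $\End(W)$ which contain $1$ and are normalized by $G$. Put $n=\dim_FW$, $G_1=GF^\times$ and $G_0=C_{G_1}(F)$. Suppose that $B$ is normal in $G_1$ and $F^\times\le B\le G_0$. By Clifford's theorem, $B$ is homogeneous on $W$, so it spans a simple algebra. The centre of this algebra is a field which contains $F$ and is normalized by $G$, so it equals $F$. Thus the irreducible $FB$-submodules of $W$ are absolutely irreducible, and $B=F^\times$ if $B$ is abelian.

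Let $P$ be the Fitting subgroup of $G_0$, so that $Z(P)=F^\times$. The class of $P$ is at most $2$. Indeed, if it were $c\ge3$, then $\gamma_{c-1}(P)F^\times$ would be an abelian normal subgroup of $G_1$ larger than $F^\times$. Coset representatives of $F^\times$ in $P$ are therefore eigenvectors, with distinct characters, for the conjugation action of $P$ on $\End_F(W)$. Hence $|P:F^\times|\le n^2$. It follows that $P$ is generated by $F^\times$ and at most $2\log_2n$ further elements. Under the automorphisms of $P$ which are trivial on $F^\times$, each element has at most $n^2$ images in each coset, because its $|P:F^\times|$-th power is fixed. So there are at most $n^{8\log_2n}$ such automorphisms.

Let $E=S_1\cdots S_b$ be the product of the components of $G_0$. They are perfect, so they lie in $G$. By the above and~\cite[Lemma~5.5.5]{KL}, $W$ is a direct sum of copies of $M_1\otimes\dots\otimes M_b$, where $M_i$ is a faithful absolutely irreducible $FS_i$-module. In particular, $b\le\log_2n$. The centralizer in $G_0$ of the generalized Fitting subgroup $PE$ is $Z(P)=F^\times$. Therefore
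$$|G_1:F^\times E|\le\log_2q\cdot n^{8\log_2n}\cdot b!\prod_i|\Out(S_i/Z(S_i))|.$$
As $\log|S_i|\le n^2\log q=O(N^2)$, the right-hand side is $\exp O(\log^2N)$. Hence
\begin{equation}\label{eqIndex}
\log|G_1:F^\times E|\le N/(2K).
\end{equation}

We now find a $p'$-element $x\in G$ of order at least $\exp(N/K^{O(1)})$. Let $c_1$ be a large absolute constant, to be fixed in the second case.

\emph{Case 1: $n\le K^{c_1}$.} Since $|G|\ge s_W$, inequalities~\eqref{eqSW} and~\eqref{eqIndex} show that one of the groups $G\cap F^\times,S_1,\dots,S_b$ has order at least $\exp(N/K^{O(1)})$. If it is $G\cap F^\times$, let $x$ be a generator. If it is $S_i$, then we are in case (3) of Proposition~\ref{quasisimple}, because $\log|S_i|=O(n^2)$ in the other cases. Here $\log|S_i|=O(n^2\log q_0)$. The group $S_i$ contains $\SL_2(q_0)$ or $\mathrm{PSL}_2(q_0)$, or is a Suzuki group. So it has a $p'$-element $x$ of order at least $(q_0-1)/2$, as required.

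\emph{Case 2: $n>K^{c_1}$.} Let $s_i$ be the size of the smallest nonzero orbit of $S_i$ on $M_i$. The orbit of a pure tensor, together with~\eqref{eqSW} and~\eqref{eqIndex}, gives
\begin{equation}\label{eqOrbits}
N/(2K)\le\log q+\sum_i\log s_i.
\end{equation}
Call $S_i$ \emph{big} if it is of Lie type in characteristic $p$ with untwisted rank $l>n^{2/5}$. There are at most two big components. For each of them, Proposition~\ref{quasisimple}~(3) gives $f\le2$ and $\log s_i=O(l\log q_1)$.

Every other component satisfies $\log s_i=O(n^{4/5}\log n\log q)$. For alternating groups of degree greater than $n^{4/5}$, this follows from Proposition~\ref{quasisimple}~(2). In all remaining cases the bound holds even for $\log|S_i|$; in characteristic $p$ we use $\log|S_i|=O(l^2\log q_0)$ and $f\le\log_2n$.

Since $\log q\le N/n$, these components and the term $\log q$ contribute at most $O(Nn^{-1/5}\log^2n)$ to~\eqref{eqOrbits}. This is less than $N/(4K)$ if $c_1$ is large. So some big component $S$ satisfies $N=O(Kl\log q_1)$.

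Choose an odd prime $k$ with $l/8\le k\le l/4$. The classical group $S$ contains a central quotient of $\SL_k(q_1)$, inside a Levi subgroup. A Singer cycle therefore yields an element $x\in S$ of order
$$\frac{q_1^k-1}{(q_1-1)\gcd(k,q_1-1)}\ge q_1^{k-2}\ge\exp(N/K^{O(1)}).$$
Moreover, $q_1$ has multiplicative order $k$ modulo every prime dividing the order of $x$.

In both cases, lift $x$ to an element $y$ of the stabilizer of $W$ in $H$, whose order has the same prime divisors. Transport $F$ by $H$ to a subfield $F_i$ of each $\End(W_i)$; this is well defined because $G$ normalizes $F$. Let $H_1$ consist of the elements of $H$ which preserve each $W_i$ and are $F_i$-linear on it. Then $|H:H_1|\le t!(\log_2q)^t\le\exp O(K\log N)$. So the cyclic $p'$-group $A=\langle y\rangle\cap H_1$ satisfies $\log|A|\ge N/K^{O(1)}$.

Identifying each $F_i$ with $F$ makes $V$ an $FA$-module of dimension $nt$. The homogeneous components of the $\F_pA$-module $V$ are $F$-subspaces. In Case~1 there are at most $nt\le K^{O(1)}$ of them. In Case~2, on each nontrivial component some element of $A$ induces an $\F_{q_1}$-linear map of prime order, and $q_1$ has order $k$ modulo this prime. The component therefore has at least $q_1^k$ elements. Hence there are at most $1+N/(k\log q_1)=O(K)$ components.
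\end{proof}

We can now finish the proof of Theorem~\ref{main}. The lower bound is Proposition~\ref{lower}. If $\log|V|$ exceeds a sufficiently large fixed power of $2L$, then Lemma~\ref{cyclic} and the second assertion of Theorem~\ref{abelian} give $\diamd(V,H)\le(2L)^{O(1)}$. Otherwise, Proposition~\ref{upper} gives $\diamd(V,H)\le(2L)^{O(1)}|V|^{1/r}$.

\section{Proof of Corollary~\ref{cor}}\label{secCor}

Under the hypotheses of (1), $H$ has an abelian normal $p'$-subgroup $A$ with $|A|\ge|H|^{1/2}$, by~\cite[Corollary~5.3]{MS}. Thus $L_A\le d+2\log|V|/\log|H|$. In view of Theorem~\ref{abelian}, it remains to bound $r$ from below.

By Clifford's theorem, $V$ is a sum of at most $d$ irreducible $A$-modules, and $A$ induces cyclic groups of the same order $t$ on all of them. Hence $t^d\ge|A|$, and some $a\in A$ has an eigenvalue of order $t$ on $V$. On any $\Z H$-lattice mapping onto $V$, the characteristic polynomial of $a$ is a product of cyclotomic polynomials with indices prime to $p$. It has a root of order $t$ modulo $p$, so it is divisible by the $t$-th cyclotomic polynomial. Therefore
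$$r\ge\varphi(t)\ge\sqrt t/2\ge|H|^{1/(4d)}/2,$$
which proves (1).

For (2), put $D=\diam(V,H)$. The lower bound in Theorem~\ref{main} gives $L\le3D$ and $|V|^{1/r}\le3D$. The upper bound then gives $\diamd(V,H)\le3D(6D)^C\le(2D)^{3C+2}$.

\section{Sharpness of the bounds}\label{secExamples}

Let $p$ be odd, and let $H=\langle-1\rangle\wr\mathrm{Sym}(d)$ act on $V=\F_p^d$. Then $s=2d$, and $r=d$ because $\Z^d$ maps onto $V$. Using~\cite[Proposition~7.1]{MS} for the diameter, we have
$$L=\frac{d\log p}{\log(2d)},\qquad|V|^{1/r}=p,\qquad\diam(V,H)=\frac{d(p-1)}2.$$
For fixed $d$ and $p\to\infty$, the diameter is exponential in $L$. So the factor $|V|^{1/r}$ in Theorem~\ref{main} cannot be replaced by $|V|^{c/r}$ for any fixed $c<1$.

For $p=3$ and $d\to\infty$, this factor is bounded and the diameter has order $L\log L$. So $(2L)^C$ cannot be replaced by $O(L)$. We do not know whether it can be replaced by $O_\epsilon(L^{1+\epsilon})$ for every $\epsilon>0$.

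\end{document}
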